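\documentclass[prl,twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\begin{document}

\title{On the quantum limit to the detection of condensate vortex states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how reliably the topological charge of a condensate, sign included, can be read from one sample whose wave function is unknown. Let $D$ angular momentum modes be accessible, with at least $\nu$ condensed atoms per mode everywhere on the contour. For large $D$, the smallest worst-case error allowed by quantum mechanics drops from one to zero at $\nu=\frac12\ln D$. A collective measurement reaches this threshold without a phase reference, whereas every fixed interferometer followed by atom counting needs at least twice the density. We find the exact error exponents in both cases, also in the presence of excess noise.
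\\[3pt]PACS numbers: 03.75.Lm 03.75.Dg 03.65.Ta 03.67.-a
\end{abstract}
\maketitle

Quantized circulation is a central observable in experiments on atomic superfluids \cite{Polo}. Goldstein, Wright, and Meystre \cite{GWM} proposed to obtain the topological charge $Q$ from the fringes of a second-order correlation function. Their analysis concerns a cylindrically symmetric condensate in two modes, and it gives $|Q|$. Interference has since become a standard method \cite{Bolda,Matthews,Chevy}. With a reference condensate it gives the signed charge in one shot \cite{Eckel}, and density correlations recover fringes that averaging would wash out \cite{Haug}. Bragg scattering identifies the signs of individual vortices and now images entire velocity fields \cite{Bragg}. Phonons and optical cavities offer less destructive probes \cite{Kumar}.

Current experiments involve turbulent gases and rings with many weak links \cite{Bragg,Pezze}. There the wave function is not known in advance, and the charge is decided in places that hold few atoms. In this note we find the smallest error with which {\em any} measurement can then return $Q$. We also find the smallest error of all fixed interferometric schemes, and show that it is much larger. To our knowledge neither limit has been obtained before. The closest rigorous results concern phase unwrapping with a given classical noise \cite{Fanuel}, and composite quantum hypothesis testing \cite{AM,Simpson}. The latter bounds the fidelity of two mixtures by the largest fidelity of their members, times a factor that grows with the number of members or with the Hilbert space dimension. For a multimode field that factor is prohibitive. Our main step replaces it by a factor linear in the number of modes.

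We consider a two-dimensional Bose gas and a circle of radius $\rho_0$. The Schr\"odinger field is expanded in finitely many orthonormal functions $\psi_{nl}(\rho)e^{il\varphi}$ with $|l|\le K$, and we set $D=2K+1$. These functions need not be trap eigenstates, and neither the trap nor the state need be symmetric. On the circle the field is proportional to
\begin{equation}
\hat a(\varphi)=\sum_{l=-K}^{K}\sqrt{p_l}\,b_l\,e^{il\varphi},
\qquad [b_l,b_{l'}^\dagger]=\delta_{ll'},
\end{equation}
where $p_l\propto\sum_n|\psi_{nl}(\rho_0)|^2$ and $\sum_lp_l=1$. We assume that these weights are positive and that, with $p_l=0$ for $|l|>K$,
\begin{equation}
\tfrac12\sum_{l\in\mathbb Z}|p_{l+1}-p_l|\le B/D
\label{reg}
\end{equation}
for a constant $B\ge1$. A thin ring has $p_l=1/D$ and $B=1$.

A state $\varrho$ has mean amplitudes $c_l=\Tr\varrho\, b_l$ and order parameter
\begin{equation}
f(\varphi)=\Tr\varrho\,\hat a(\varphi)=\langle k_\varphi,c\rangle,
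\qquad (k_\varphi)_l=\sqrt{p_l}\,e^{-il\varphi}.
\label{f}
\end{equation}
Here $\langle t,c\rangle=\sum_lt_l^*c_l$. We use Eq.~(\ref{f}) to identify vectors in $\mathbb C^D$ with trigonometric polynomials of degree at most $K$. Since $k_\varphi$ is a unit vector, $|f(\varphi)|^2$ is the number of condensed atoms in the local mode at $\varphi$. The charge $Q$ is the winding number of $f$, and $|Q|\le K$.

Let $\hat X_t=\frac12\sum_l(t_l^*b_l+t_lb_l^\dagger)$. We admit every many-body state for which
\begin{equation}
\min_\varphi|f(\varphi)|^2\ge\nu,\qquad
\Tr\varrho\,e^{\hat X_t-\langle\hat X_t\rangle}\le e^{v\|t\|^2/8}
\label{class}
\end{equation}
for all $t\in\mathbb C^D$. The first condition keeps vortex cores off the contour. The second limits the noise to $v\ge1$ times that of the vacuum. Coherent states have $v=1$. For Gaussian states, such as those of Bogoliubov theory, $v$ is the largest quadrature variance in vacuum units, but Gaussian statistics are not required. Nothing else is known about $f$, which may change from shot to shot.

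The error of a measurement is the supremum, over the states (\ref{class}), of the probability that it returns a wrong $Q$ from one sample. We write $P_*$ for the infimum of this error over all quantum measurements.

We write $P_{\rm int}$ for the infimum over {\em interferometric} schemes. In such a scheme the atoms pass through a fixed network of passive linear atom optics, together with any coherent reference fields. Finitely many output modes are then counted, or homodyned against an infinitely strong reference, and the data are processed in any way. A coherent input $c$ produces independent coherent outputs with amplitudes
\begin{equation}
\langle e_k,c\rangle+\beta_k,\qquad
\sum_k|\langle e_k,c\rangle|^2\le\|c\|^2 .
\label{outputs}
\end{equation}
Equal-time correlation functions of any order are obtained by processing such counts. The class thus contains the ideal versions of the schemes in Refs.~\cite{GWM,Bolda,Matthews,Chevy,Eckel,Haug,Bragg}, with coherent references and no interactions during the readout.

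Our result is the following. Fix $B$, $v$ and $\gamma>0$, put $\nu=\gamma\ln D$, and let $D\to\infty$. Then
\begin{align}
P_*&=\begin{cases}
1-o(1), &2\gamma<v,\\
D^{\,1-2\gamma/v+o(1)}, &2\gamma>v,
\end{cases}
\label{main1}\\
P_{\rm int}&=\begin{cases}
1-o(1), &2\gamma<v+1,\\
D^{\,1-2\gamma/(v+1)+o(1)}, &2\gamma>v+1.
\end{cases}
\label{main2}
\end{align}
In particular, for $v=1$ and $\frac12<\gamma<1$ a single measurement almost always succeeds on every admitted state, while each interferometer almost always fails on some of them.

The additional unit in Eq.~(\ref{main2}) is the familiar noise of a joint measurement of conjugate quadratures \cite{AK}. Homodyne detection avoids it when the relevant quadrature is known. Here both its position and its phase are unknown, and the candidates do not commute. Equation~(\ref{main1}) shows that the noise can be avoided nonetheless.

We need two facts about the vectors $k_\varphi$. First, let the angles $\varphi_j$ be at mutual distances of at least $\Delta$ on the circle. The Montgomery--Vaughan inequality \cite{MV} states that, when $l$ runs over $n$ consecutive integers,
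\begin{equation}
\Big|\sum_l\Big|\sum_jz_je^{-il\varphi_j}\Big|^2-n\|z\|^2\Big|
\le\frac{2\pi}{\Delta}\|z\|^2 .
\end{equation}
The set $\{l:p_l>y\}$ is a union of intervals, whose number integrates over $y>0$ to the left side of Eq.~(\ref{reg}). Applying the inequality to each interval and integrating, we find that the Gram matrix ${\cal G}$ of the $k_{\varphi_j}$ obeys
\begin{equation}
\|{\cal G}-1\|\le 2\pi B/(D\Delta).
\label{gram}
\end{equation}

Second, fix an integer $R>10$. Take $RD$ equally spaced positions $\varphi$ and the $R$ phases $\alpha=0,\pi/R,\dots,(R-1)\pi/R$. Label the $R^2D$ pairs by $i$, and put $t_i=e^{i\alpha}k_\varphi$ and $\xi_i(c)=\re\langle t_i,c\rangle$. Then
\begin{equation}
\max_i|\xi_i(c)|\ge(1-\pi/R)\max_\varphi|f(\varphi)| .
\label{grid}
\end{equation}
Indeed, by Bernstein's inequality $|f'|\le K\max|f|$, rounding the position of the maximum costs at most a fraction $\pi/(2R)$ of it. So does rounding its phase modulo $\pi$.\\

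\noindent{\em Collective detection}\\

Consider finitely many admitted states $\varrho_\mu$, with amplitudes $c_\mu$ and probabilities $\pi_\mu$. Split them into two groups that have no charge in common, and let $S_0$ and $S_1$ be the sums of $\pi_\mu\varrho_\mu$ over the groups. We first prove the fidelity bound
\begin{equation}
\|\sqrt{S_0}\sqrt{S_1}\|_1\le 2C_RD\,e^{-(2\nu/v)(1-10/R)},
\label{fid}
\end{equation}
where $C_R=R^3(1+2R)^{3BR^3}$. It does not depend on the number of states or on their total atom numbers.

For a function $\Phi$ on $\mathbb C^D$, define the block matrix
\begin{equation}
\Gamma[\Phi]_{\mu\mu'}=\sqrt{\pi_\mu\pi_{\mu'}}\,
\sqrt{\varrho_\mu}\sqrt{\varrho_{\mu'}}\;\Phi(c_\mu-c_{\mu'}),
\end{equation}
with $\mu$ in group 0 and $\mu'$ in group 1. The row of operators $\sqrt{\pi_\mu\varrho_\mu}$ equals $\sqrt{S_0}$ times a partial isometry, and likewise for group 1. Hence the left side of Eq.~(\ref{fid}) is $\|\Gamma[1]\|_1$.

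Two kinds of $\Phi$ are easy to control. For a real exponential we insert an operator and its inverse, as in Alberti's bound on the fidelity \cite{Alberti}:
\begin{multline}
\sqrt{\varrho_\mu}\sqrt{\varrho_{\mu'}}\,e^{\re\langle t,c_\mu-c_{\mu'}\rangle}\\
=\big(e^{-\hat X_t+\langle\hat X_t\rangle_\mu}\sqrt{\varrho_\mu}\big)^\dagger
\big(e^{\hat X_t-\langle\hat X_t\rangle_{\mu'}}\sqrt{\varrho_{\mu'}}\big).
\end{multline}
The block matrix is then a product of two factors. By Eq.~(\ref{class}) with $\pm2t$, each has squared Hilbert--Schmidt norm at most $e^{v\|t\|^2/2}$, so
\begin{equation}
\|\Gamma[e^{\re\langle t,\cdot\rangle}]\|_1\le e^{v\|t\|^2/2}.
\label{real}
\end{equation}
An imaginary exponential $e^{i\omega\xi_i}$ only multiplies $\Gamma$ on both sides by block-diagonal unitaries. If $g$ is the Fourier transform of a measure of total variation $\|g\|_F$, it follows that
\begin{equation}
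\|\Gamma[g(\xi_i)\Phi]\|_1\le\|g\|_F\,\|\Gamma[\Phi]\|_1 .
\label{imag}
\end{equation}

We now use the topology. If two fields have different charges, the straight line between them contains a field with a zero on the contour. The two fields are antiparallel at that point, so they differ there by at least $2\sqrt\nu$. By Eq.~(\ref{grid}), every pair $\mu,\mu'$ has an index $i$ with
\begin{equation}
|\xi_i(c_\mu-c_{\mu'})|\ge d\equiv2\sqrt\nu\,(1-\pi/R).
\end{equation}
Put $d_0=d(1-1/R)$ and $x_+=\max(x,0)$, and define
\begin{equation}
\chi(\xi)=\frac Rd\big[(\xi-d_0)_+-(\xi-d)_+\big].
\end{equation}
The function $m(\xi)=\chi(\xi)+\chi(-\xi)$ equals one for $|\xi|\ge d$. Thus $\prod_i[1-m(\xi_i)]$ vanishes for every pair. Expanding the product, as in a Mayer cluster expansion, gives the identity
\begin{equation}
\Gamma[1]=\sum_{I\ne\emptyset}(-1)^{|I|+1}\,
\Gamma\Big[\prod_{i\in I}m(\xi_i)\Big].
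\label{mayer}
\end{equation}

Each factor can be estimated in two ways. We have $1-m=(R/d)[(d-|\xi|)_+-(d_0-|\xi|)_+]$. A triangle function has a nonnegative Fourier transform, so its norm $\|\cdot\|_F$ is its height, and $\|m\|_F\le2R$. Also, for $\lambda>0$ the transform of $\xi_+e^{-\lambda\xi}$ is $(\lambda+i\omega)^{-2}$, which gives the norm $1/(2\lambda)$. Therefore
\begin{equation}
\chi(\xi)=e^{\lambda\xi}g(\xi),\qquad
\|g\|_F\le\frac{R}{\lambda d}\,e^{-\lambda d_0}.
\label{tilt}
\end{equation}

In each $I$ choose a maximal subset $J$ whose positions are at mutual distances of at least $\Delta=2\pi BR/D$. For $i\in I\setminus J$ we use $\|m\|_F\le2R$. For $i\in J$ we split $m$ into its two terms and use Eq.~(\ref{tilt}). What remains after applying Eq.~(\ref{imag}) is a real exponential with $t=\lambda\sum_{i\in J}\pm t_i$. Equation~(\ref{gram}) gives $\|t\|^2\le\lambda^2(1+1/R)|J|$.

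Set $v'=v(1+1/R)$, $\lambda=d_0/v'$, and
\begin{equation}
E=\frac{d_0^2}{2v'}\ge\frac{2\nu}{v}\Big(1-\frac{10}R\Big).
\end{equation}
We may assume $E\ge1$, since otherwise the bound $2C_RDe^{-E}$ that we are proving exceeds one. By Eq.~(\ref{real}), each element of $J$ contributes a factor
\begin{equation}
\frac{2R}{\lambda d}\,e^{-\lambda d_0+v'\lambda^2/2}
=\frac{R-1}{E}\,e^{-E}\le Re^{-E}.
\end{equation}
The term $I$ in Eq.~(\ref{mayer}) thus has trace norm at most $(Re^{-E})^{|J|}(2R)^{|I\setminus J|}$.

By maximality, every element of $I$ lies closer than $\Delta$ to some element of $J$. For a given $J$ there are at most $3BR^3|J|$ such indices. Summing first over $I$ at fixed $J$, and then over all nonempty $J$, we obtain
\begin{align}
\|\Gamma[1]\|_1&\le\big[1+Re^{-E}(1+2R)^{3BR^3}\big]^{R^2D}-1\nonumber\\
&\le\exp(C_RDe^{-E})-1 .
\end{align}
Since $\|\Gamma[1]\|_1\le1$ and $\min(1,e^y-1)\le2y$ for $y\ge0$, this proves Eq.~(\ref{fid}).

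To turn the bound into a detector, let $S^{(Q)}$ be the sum of $\pi_\mu\varrho_\mu$ over the states of charge $Q$, and let $S=\sum_QS^{(Q)}$. We use the square-root measurement \cite{HW}
\begin{equation}
\Pi_Q=S^{-1/2}S^{(Q)}S^{-1/2},
\label{srm}
\end{equation}
completed arbitrarily on the kernel of $S$. Each binary digit of $Q+K$ splits the states into two groups as above. The probability that this digit comes out wrong is at most $\|\sqrt{S_0}\sqrt{S_1}\|_1$.

This estimate goes back to Barnum and Knill \cite{BK}. We give the argument because our space is infinite dimensional. Let $W=(\sqrt{S_0},\sqrt{S_1})$ and $T=(W^\dagger W)^{1/2}=W^\dagger S^{-1/2}W$. The probability in question is $2\|T_{01}\|_2^2$, and $\sqrt{S_0}\sqrt{S_1}=T_{00}T_{01}+T_{01}T_{11}$. With the singular value decomposition $T_{01}=\sum_ns_n|y_n\rangle\langle z_n|$, positivity of $T$ gives
\begin{align}
\|\sqrt{S_0}\sqrt{S_1}\|_1
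&\ge\sum_ns_n\big(\langle y_n|T_{00}|y_n\rangle+\langle z_n|T_{11}|z_n\rangle\big)\nonumber\\
&\ge2\sum_ns_n^2 ,
\end{align}
as required. Summing over the digits, the mean error of the measurement (\ref{srm}) is at most
\begin{equation}
2C_RD\lceil\log_2D\rceil\,e^{-(2\nu/v)(1-10/R)} .
\label{upper}
\end{equation}

The dependence on the ensemble is removed by the usual minimax argument (see, e.g., Ref.~\cite{Simpson}). Measurements with $D$ outcomes form a convex, weak-$*$ compact set, on which the error for each state is affine and continuous. As the bound (\ref{upper}) holds for all $\pi_\mu$, the minimax theorem provides a measurement that meets it for each state of a given finite family. By compactness, one measurement meets it for all admitted states. Letting $D\to\infty$ and then $R\to\infty$ gives the upper bound in Eq.~(\ref{main1}).

No phase reference is needed. A global phase rotation preserves both the class (\ref{class}) and $Q$. Averaging the measurement over these rotations therefore preserves the bound, and makes it commute with the atom number.

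The upper bound for $v=1$ also covers Hartree states of exactly $N$ atoms, with $c$ equal to $\sqrt N$ times the orbital amplitudes. One counts the atoms and retains a Poisson number of them, of mean $(1-\eta)N$. Up to a failure probability $e^{-\eta^2N/2}$, the result is a phase-averaged coherent state with amplitudes $\sqrt{1-\eta}\,c$. Since $N\ge\|c\|^2\ge\nu D/B$, the choice $\eta=D^{-1/4}$ leaves the exponent unchanged.\\

\noindent{\em Quantum limit}\\

Both lower bounds use a necklace of weak links. Let $\epsilon=1/\ln D$ and $M=2\lfloor\epsilon D\rfloor$. For an offset $\theta$ and $j=1,\dots,M$, put
\begin{equation}
\varphi_j=\theta+2\pi j/M,\qquad s(\varphi)=\sin[M(\varphi-\theta)/2].
\end{equation}
Let ${\cal K}$ be the matrix with columns $k_{\varphi_j}$, so that ${\cal G}={\cal K}^\dagger{\cal K}$. Define $V=\kappa{\cal K}{\cal G}^{-1}$ with $\kappa^2=1-BM/D$. By Eq.~(\ref{gram}), $V^\dagger V=\kappa^2{\cal G}^{-1}\le1$. The field $Vz$ takes the value $\kappa z_j$ at $\varphi_j$. We also set $h=(\sqrt\nu+1)/\kappa$, so that $h^2=\nu[1+o(1)]$.

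Let $u$ be any field with $|u|\le U$ and $\im u(\varphi_j)=\sigma_j(\sqrt\nu+1)$, where $\sigma_j=\pm1$. Consider
\begin{equation}
F=G+u,\qquad G=As+\Lambda e^{-i\vartheta}s^2Z .
\label{neck}
\end{equation}
Here $\vartheta=\pm\pi/4$, $Z$ is a fixed real trigonometric polynomial of degree at most $K-M$, and $\Lambda$ is either $0$ or $A^{3/2}$. We claim that for large $A$, uniformly in $u$,
\begin{equation}
\min|F|^2\ge\nu,\qquad Q=-\tfrac12\sum_j(-1)^j\sigma_j .
\label{charge}
\end{equation}

Around each $\varphi_j$ take the arc on which $A|s|\le4U$. On it $|\varphi-\varphi_j|\le4\pi U/(MA)$, so Bernstein's inequality gives
\begin{equation}
|u(\varphi)-u(\varphi_j)|\le4\pi KU^2/(MA).
\label{arc}
\end{equation}
Moreover $\Lambda s^2\le16U^2A^{-1/2}$. Hence $\sigma_j\im F\ge\sqrt\nu$ on the arc for large $A$. Off the arcs $|G|\ge A|s\sin\vartheta|>2U$, so that $|F|>U>\sqrt\nu$. This proves the first claim.

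Across arc $j$, the function $As$ changes sign while $F$ stays in the half plane selected by $\sigma_j$. The phase of $F$ therefore changes by $-(-1)^j\sigma_j\pi$ plus the difference of the principal values $\Arg(F/As)$ at the two ends. Between arcs it changes as $\Arg(G/As)+\Arg(1+u/G)$. This function is continuous there and equals $\Arg(F/As)$ at the ends. The end terms cancel around the circle, which proves Eq.~(\ref{charge}).

We shall use Eq.~(\ref{charge}) through an erasure argument. Let $M'$ of the signs be independent and uniform, and let the others be known. Suppose that everything available to the observer can be generated from $M'$ independent systems, one for each unknown sign. Suppose also that with probability $q$ each system is in a state that does not depend on its sign. It can only help the observer to learn which signs were erased in this way, and the values of all the rest. With $n$ erased signs, the best guess of $Q$ is right with probability $2^{-n}\binom n{\lfloor n/2\rfloor}$. This is at most $\frac12$ for $n\ge1$ and tends to zero for large $n$. The error $P$ thus satisfies
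\begin{equation}
P\ge\tfrac12\big[1-(1-q)^{M'}\big],\qquad
P\to1\ \text{ if }\ M'q\to\infty .
\label{erase}
\end{equation}

For the quantum limit take $\Lambda=0$ and uniform signs. Draw independent real Gaussians $x_j$ of mean zero and variance $1/(2\epsilon)$. Given $\sigma$ and $x$, let the state be the mixture of coherent states with fields $As+Vz$. Here $z_j=x_j+iy_j$, and the $y_j$ are independent Gaussians of mean $h\sigma_j$ and variance $(v-1)/4$. This state obeys the noise condition in Eq.~(\ref{class}), because $\|V\|\le1$. Its order parameter is (\ref{neck}) with $u=V(x+ih\sigma)$.

Since $V$ is a contraction, beam splitters and a displacement turn the $M$-mode coherent state $|z\rangle$ into $|As+Vz\rangle$. We may therefore hand the observer these $M$ independent modes.

In the representation in which the imaginary quadrature $Y$ is diagonal, $|x+iy\rangle$ has the wave function $(2/\pi)^{1/4}e^{-(Y-y)^2-2ixY}$. Multiply it by the phase $e^{-2i\epsilon xy}$, which does not change the state, and average over $x$. The result is
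\begin{equation}
(2/\pi)^{1/4}\,e^{-(1+\epsilon)y^2}\,e^{-(1+1/\epsilon)Y^2}.
\label{sq}
\end{equation}
Gaussian superpositions of coherent states along a line are known to be squeezed states \cite{JV}. What matters here is that the normalized state $|\phi\rangle$ in Eq.~(\ref{sq}) does not depend on $y$.

By the Cauchy--Schwarz inequality, the average of $|\psi\rangle\langle\psi|$ over any random vector dominates $|\bar\psi\rangle\langle\bar\psi|$, where $\bar\psi$ is the average vector. Averaging also over $y$, we see that for either sign the density operator of a mode dominates $q|\phi\rangle\langle\phi|$, with
\begin{equation}
q=\frac{\exp[-2(1+\epsilon)h^2/v_\epsilon]}{\sqrt{(1+1/\epsilon)\,v_\epsilon}}
=D^{-2\gamma/v+o(1)}
\end{equation}
and $v_\epsilon=1+(1+\epsilon)(v-1)$. Each sign is thus erased with probability $q$, and Eq.~(\ref{erase}) holds with $M'=M=D^{1-o(1)}$ for every $A$. At fixed $D$ the probability that $\max|u|>U$ vanishes as $U\to\infty$. Outside this event the state is admitted and has the charge (\ref{charge}), once $A$ is large. This completes the proof of Eq.~(\ref{main1}).

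Moderate peak densities suffice here. Each $\xi_i(u)$ is sub-Gaussian with variance parameter $O(\ln D)$. By Eq.~(\ref{grid}), the probability of exceeding $U=\ln^2D$ is then smaller than any power of $1/D$. Equation~(\ref{arc}) allows $A=O(\ln^5D)$.\\

\noindent{\em Interferometric limit}\\

The upper bound in Eq.~(\ref{main2}) is reached by heterodyne detection. Each $b_l$ is split in two, and conjugate quadratures are homodyned. This gives an estimate $\tilde c$ with one added unit of vacuum noise. By Eq.~(\ref{class}) and the Chernoff bound, $|\xi_i(\tilde c-c)|\ge y$ has probability at most $2e^{-2y^2/(v+1)}$. The estimated field has the right charge whenever $\max|\tilde f-f|<\sqrt\nu$. Equation~(\ref{grid}) therefore gives
\begin{equation}
P_{\rm int}\le2R^2D\,e^{-2\nu(1-\pi/R)^2/(v+1)} .
\end{equation}

It remains to show that no other interferometer does better. The idea is to let the condensate itself flood every counter, so that each one measures a fixed quadrature. We then orient the weak links unfavorably.

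Fix a scheme (\ref{outputs}) and discard the outputs with $e_k=0$. We first choose $\theta$ and $Z$ so that
\begin{equation}
\langle e_k,s^2Z\rangle\ne0\quad\text{for all }k.
\label{flood}
\end{equation}
Note that $4s^2=2-e^{iM(\varphi-\theta)}-e^{-iM(\varphi-\theta)}$. Suppose that $e_k$ were orthogonal to all $s^2e^{il\varphi}$ with $|l|\le K-M$, for three different values of $e^{iM\theta}$. It would then be orthogonal to each $e^{il\varphi}$ and $e^{i(l\pm M)\varphi}$. These exhaust the modes when $3M\le D$, which holds for large $D$, so $e_k$ would vanish. Hence, for all but finitely many $\theta$, each condition (\ref{flood}) excludes only a proper subspace of the real polynomials $Z$. A suitable $Z$ therefore exists.

Take the order parameter $e^{i\vartheta}F$, with $\Lambda=A^{3/2}$ and $u=ihV\sigma$. Let the state be the corresponding coherent state displaced by Gaussian noise $\zeta$, of variance $(v-1)/4$ in every real component. For large $A$ these states are admitted, with the charges (\ref{charge}). The output amplitudes are $\Omega_k+\langle e_k,z\rangle$, where
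\begin{equation}
z=ihe^{i\vartheta}V\sigma+\zeta,\qquad
\Omega_k=A^{3/2}\langle e_k,s^2Z\rangle+O(A).
\end{equation}
As $A\to\infty$, $|\Omega_k|$ diverges and $\Omega_k/|\Omega_k|$ tends to a phase $\omega_k$ that does not depend on $\vartheta$.

Add a uniform number in $[0,1)$ to each count, which loses no information. Then subtract $|\Omega_k|^2$ and divide by $2|\Omega_k|$. By the local limit theorem for the Poisson distribution, the record converges in total variation to
\begin{equation}
Lz+\text{noise},\qquad (Lz)_k=\re\big(\omega_k^*\langle e_k,z\rangle\big),
\label{record}
\end{equation}
with independent Gaussian noise of variance $\frac14$. The convergence survives the average over $\zeta$, by dominated convergence. Homodyned outputs have the form (\ref{record}) exactly, up to a known offset, with $\omega_k$ the phase of their reference. The error of the scheme is therefore at least the smallest mean error attainable from the record (\ref{record}).

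Regard $\mathbb C^D$ as a real space with scalar product $(\cdot,\cdot)$, and let $\Theta=L^TL$. Equation~(\ref{outputs}) implies
\begin{equation}
(w,\Theta w)+(iw,\Theta iw)\le\|w\|^2
\label{half}
\end{equation}
for all $w$. Let $w_j$ be column $j$ of $ie^{i\vartheta}V$. The two values of $\vartheta$ give vectors that differ by a factor $i$. So for one of these values, $(w_j,\Theta w_j)\le\frac12$ for at least $M/2$ indices $j$. We fix that value and keep only those indices, disclosing the other signs.

Including $\zeta$, the noise in Eq.~(\ref{record}) has covariance $[1+(v-1)LL^T]/4$. After whitening, the record is $\sum_j\sigma_jg_j$ plus standard Gaussian noise, where
\begin{equation}
(g_i,g_j)=4h^2\Big(w_i,\frac{\Theta}{1+(v-1)\Theta}\,w_j\Big).
\end{equation}
This Gram matrix has norm at most $4h^2$, and so does its off-diagonal part. The function $y/[1+(v-1)y]$ is increasing and concave and vanishes at zero. Since $\|w_j\|\le1$, Jensen's inequality gives $\|g_j\|^2\le4h^2/(v+1)$.

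The links are decoupled by the paving theorem of Marcus, Spielman, and Srivastava \cite{MSS}. It states that for each $\eta>0$ there is an integer $r(\eta)$ with the following property. The indices of any Hermitian matrix $H$ with zero diagonal can be split into $r(\eta)$ sets, each of whose principal submatrices has norm at most $\eta\|H\|$. Applied to the off-diagonal part, it yields $M'\ge M/[2r(\eta)]$ indices whose Gram matrix has norm at most
\begin{equation}
g^2=4h^2\Big(\frac1{v+1}+\eta\Big).
\end{equation}

We disclose all signs but these $M'$. The matrix $O$ with columns $g_j/g$ is a contraction. The record can thus be generated from independent unit-variance Gaussians of means $g\sigma_j$, by applying $O$ and adding Gaussian noise of covariance $1-OO^T$. The two densities with means $\pm g$ share a common part of weight
\begin{equation}
q={\rm erfc}(g/\sqrt2)=D^{-2\gamma/(v+1)-2\gamma\eta+o(1)} .
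\end{equation}
Neither $q$ nor the bound on $M'$ depends on the scheme. Inserting them in Eq.~(\ref{erase}), and letting $\eta\to0$ after $D\to\infty$, completes the proof of Eq.~(\ref{main2}).\\

In conclusion, the signed topological charge of an unknown condensate can be read from one sample, without a reference, above $(v/2)\ln D$ atoms per mode, and no measurement does so reliably below this density. For fixed interferometers the threshold is $[(v+1)/2]\ln D$. These are asymptotic, worst-case statements. The constant $C_R$ is far too large for numerical estimates at laboratory sizes, and the states that defeat a given interferometer may have very high peak densities. We have not given an atom-optical realization of the measurement (\ref{srm}). Equation~(\ref{main2}) shows that one must use something beyond fixed linear optics and counting, such as interactions, nonclassical references or feedback.

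\end{document}
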